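\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Backtracking Wilson Walk:\\ Exactly Balanced Grid Forests in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random partitions of a graph into $k$ connected districts of equal population are used to judge whether a districting plan is an outlier. The usual reference measure is the spanning tree distribution, given by the components of a uniformly random spanning forest with $k$ trees of equal size. On a grid with $N$ vertices, the best published guarantee for sampling from it is time $O(N^{3k-2}\log N)$ for fixed $k$, due to Cannon, Pegden, and Tucker-Foltz. The exponent grows with $k$ because all of the size constraints are enforced at once, by rejection.

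We remove $k$ from the exponent. On grids of bounded aspect ratio, we sample an exactly balanced forest, to within inverse-polynomial total variation error, in expected time $2^{O(k^2)}N(\log N)^{O(k)}$ whenever $N$ is at least a fixed power of $k$. The problem is therefore fixed-parameter tractable in the number of districts, and it is solvable in near-linear time for every fixed $k$. This is new even for two districts. The same holds for approximately counting balanced forests.

Our sampler runs Wilson's algorithm but postpones a few boxes of each dyadic size. A backtracking random walk then fills these boxes from the largest to the smallest. The analysis shows that, with very high probability, the postponed boxes keep enough randomness to adjust every district at every scale.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A districting plan assigns the precincts or census blocks of a region to $k$ districts, which must be contiguous and have equal population. In terms of the adjacency graph of these units, a plan is a partition into $k$ connected parts of equal size, called a \emph{balanced} partition. A common way to assess a plan is to compare it with many random ones~\cite{ReCom,RevReCom,SMC}. The comparison is meaningful only if we know the distribution from which the random plans come.

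The most studied choice is the \emph{spanning tree distribution}, which weights a partition by the product of the numbers of spanning trees of its parts. To sample from it, it is enough to draw a uniformly random spanning forest whose $k$ trees have equal size. Without the size constraint, the up-down walk approximately samples such a forest in near-linear time on any graph~\cite{ALOVV}. With the constraint, even deciding whether a forest exists is NP-hard for planar graphs and $k=2$~\cite{Wallisch}. Some restriction on the graph is therefore needed, and the grid has become the standard test case.

\subsection{Existing samplers and their guarantees}

Most ensembles are produced by ReCom and its reversible variants~\cite{ReCom,RevReCom}, or by Sequential Monte Carlo~\cite{SMC}. More recent proposals include the Balanced Up-Down walk~\cite{BUD} and Bonsai~\cite{Bonsai}. These methods perform well in experiments, but they do not come with bounds on the time needed to approach the balanced spanning tree distribution on a grid.

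The methods that do have guarantees use rejection. Charikar, Liu, Liu, and Vuong~\cite{CLLV} conjectured that, for fixed $k$, an inverse-polynomial fraction of the $k$-component forests of a grid are balanced. Cannon, Pegden, and Tucker-Foltz~\cite{CPT} proved this when $k$ divides the longer side. They obtained a perfect sampler with expected running time $O(N^{3k-2}\log N)$ on $N$ vertices, where the hidden factor is $2^{O(k^2)}$. For $k=2$, Cannon, Pankow, Pegden, and Tucker-Foltz~\cite{CPPT} showed how to make one attempt at splitting a random spanning tree in linear time, although the attempt fails as often as before.

Both \cite{CPPT} and \cite{BUD} point to the dependence on $k$ as a main weakness of the provable methods. A sharper analysis of rejection sampling is unlikely to cure it, since each of the $k-1$ size constraints should cost a power of $N$. This leaves a basic question: can balanced forests of a grid be sampled in polynomial time with an exponent that does not depend on $k$?

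\subsection{The backtracking Wilson walk}

We answer this question affirmatively, with the optimal exponent $1+o(1)$. Wilson's algorithm~\cite{Wilson} builds a random forest one branch at a time, and the branches may be drawn in any order. We choose an order that settles the district sizes one digit at a time. First we draw the whole forest except inside a few disjoint boxes of each dyadic size along the district boundaries. We then fill the largest boxes, then the next largest, and so on. A filling is refused if it makes some district too large, and from time to time the most recent filling is undone. We call the resulting Markov chain on partial forests the \emph{backtracking Wilson walk}.

Walking up and down a tree of partial solutions is an idea of Sinclair and Jerrum~\cite{SJ}. Meeting an exact size constraint scale by scale also appears in the probabilistic divide-and-conquer method of Arratia and DeSalvo~\cite{AD}. The first approach needs estimates for the number of completions of a partial solution, and the second needs a decomposition into independent pieces. Most of our work goes into supplying these for spanning forests.

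\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, is a sampler for forests with exactly prescribed tree sizes on grids of bounded aspect ratio. Its total variation error is at most $\delta$, and its expected running time is $2^{O(k^2)}N(\log(N/\delta))^{O(k)}$. For fixed $k$ this replaces $N^{3k-2}$ by $N$, up to logarithmic factors. The running time also stays polynomial for $k=O(\sqrt{\log N})$, whereas the earlier bound is polynomial only for bounded $k$.

In Section~\ref{sec:stages} we describe the order in which the forest is drawn. Section~\ref{sec:fluct} contains the main probabilistic estimate, which says that the postponed boxes smooth out the district sizes at every scale. In Section~\ref{sec:lower} we use it to bound the probability of exact balance from below. Section~\ref{sec:walk} defines the walk, bounds its mixing time, and extends the algorithm to counting and to population tolerances.

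The result is a theoretical one. The powers of $\log N$ in our proof are very large, the dependence on $k$ is still exponential, and all vertices have the same population. Unlike the sampler of~\cite{CPT}, ours has a small error in distribution, although its output is always exactly balanced.

\section{Preliminaries and technical overview}\label{sec:overview}

\subsection{Definitions and the main theorem}

Fix $\alpha\ge1$. Throughout, $G$ is the grid graph on $V=[m]\times[n]$, with $m$ columns and $n$ rows, where $n\le m\le\alpha n$. We write $N=mn$, and $\tau(H)$ for the number of spanning trees of a graph $H$. Distances and balls use the $\ell^\infty$ norm. Implied constants and the positive constants $c,C$ depend only on $\alpha$, and $c,C$ may change from line to line.

\begin{definition}
Let $k\ge2$. A \emph{target} is an integer vector $s=(s_1,\dots,s_k)$ with sum $N$ and with every $s_i\ge N/(2k)$. We let $\F(s)$ be the set of spanning forests of $G$ with $k$ trees, labeled $1,\dots,k$, in which tree $i$ has exactly $s_i$ vertices.
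\end{definition}

When every $s_i$ equals $N/k$, the components of a uniform member of $\F(s)$ follow the balanced spanning tree distribution.

\begin{theorem}\label{thm:main}
There is a constant $C_1$ such that the following hold whenever $k\ge2$, $n\ge k^{C_1}$, $s$ is a target, and $0<\delta<1/2$.
\begin{enumerate}
\item[(a)] There is an algorithm that outputs a member of $\F(s)$ whose law is within total variation distance $\delta$ of uniform, in expected time
\[
2^{O(k^2)}\,N\,\bigl(\log(N/\delta)\bigr)^{O(k)}.
\]
\item[(b)] With a further factor $\delta^{-2}$ in the running time, one can estimate $|\F(s)|$ to within a factor $1\pm\delta$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

Since $2k\log\log N\le k^2+(\log\log N)^2$, the time in (a) is $2^{O(k^2)}N^{1+o(1)}$ for inverse-polynomial $\delta$, where the $o(1)$ term does not depend on $k$. If $n<k^{C_1}$, exhaustive search takes time bounded in terms of $k$ alone, so fixed-parameter tractability needs no assumption on $n$. If in addition $k$ divides $m$ and the sizes are equal, the sampler of~\cite{CPT} takes time $2^{O(k^2)}$ on these small grids. From now on we assume $n\ge k^{C_1}$.

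\subsection{Standard tools}

Besides the matrix-tree theorem and planar duality, we use the following results.

\begin{fact}[Wilson's algorithm~\cite{Wilson}]\label{fact:wilson}
Start with a nonempty set $W$ of vertices in a connected edge-weighted graph. Repeatedly pick a vertex outside the current set, run a random walk from it until it hits the set, and add the loop erasure of the walk. For any order of starting vertices, this yields a spanning tree of the graph with $W$ contracted, with probability proportional to the product of its edge weights. The expected number of steps is $\sum_{v\notin W}\deg(v)(\Delta_W^{-1})_{vv}$, where $\Delta_W$ is the Laplacian with the rows and columns of $W$ deleted.
\end{fact}

The entries $(\Delta_W^{-1})_{vv}$ are effective resistances, which are $O(\log N)$ in $G$. Hence any full or partial run on $G$ takes expected time $O(N\log N)$.

\begin{fact}[Beurling estimate, see {\cite[Section 6.8]{LL}}]\label{fact:beurling}
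There is an integer $\kappa\ge2$ with the following property. Let $d\ge1$, and suppose that a path in $\Z^2$ has one vertex within distance $d$ of $x$ and another at distance at least $\kappa d$ from $x$. Then, with probability at least $3/4$, simple random walk from $x$ hits the path before reaching distance $\kappa d$ from $x$.
\end{fact}

\begin{fact}[Harnack inequality, see {\cite[Section 6.3]{LL}}]\label{fact:harnack}
If $h\ge0$ is harmonic at every point of $\Z^2$ within distance $r$ of $x$, then $h(y)\ge c\,h(x)$ for all $y$ within distance $r/2$ of $x$.
\end{fact}

\begin{fact}[Conductance bound~\cite{SJ,LP}]\label{fact:cond}
Consider a finite reversible chain with transition matrix $P$, stationary distribution $\psi$, and holding probabilities at least $1/2$. Suppose that $\sum_{x\in A,\,y\notin A}\psi(x)P(x,y)\ge g\,\psi(A)$ whenever $\psi(A)\le1/2$. Then after $j$ steps from $x$, the total variation distance to $\psi$ is at most $\psi(x)^{-1/2}(1-g^2/2)^j$.
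\end{fact}

\subsection{Preview of the proof}

We give each tree a root, and we think of the labels of the trees as colors. Suppose that Wilson's algorithm has been run from every vertex outside some disjoint square rings. What is left of each ring is a \emph{hole}, and the holes are filled independently of one another. The vector of district sizes is then a fixed vector plus a sum of independent terms.

The danger is that the branches already drawn might leave almost nothing to chance. We rule this out in Section~\ref{sec:fluct}. A walk that comes close to an earlier branch is likely to hit it, so two branches are close together in only a few places. It follows that if two colors cross a ring, then its hole contains a large ball whose color is still undecided. Such a hole can change the district sizes by nearly its own area, and it can also change them by a single vertex.

We keep polylogarithmically many holes of each side length about $2^t$. Those of side length up to about $2^t$ move each size by at most $4^t$, up to polylogarithmic factors. They also take no single vector of values with probability more than $2\cdot4^{-t(k-1)}$. Because these two bounds nearly match, no partial forest has many more balanced completions than it should, and so the backtracking walk has no bottleneck.

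It remains to show that the walk spends enough time at complete forests. For this we need the probability of exact balance to be about $N^{-(k-1)}$, without losing a power of $N$ per district. In Section~\ref{sec:lower} we consider districts shaped like vertical stripes. The holes correct their sizes modulo $n$, and sliding the boundaries sideways corrects the remaining multiples of $n$.

\section{Drawing a forest in stages}\label{sec:stages}

\subsection{Rooted forests}

A \emph{rooted forest} is a spanning forest of $G$ with $k$ labeled trees and one root in each tree. The \emph{color} of a vertex is the label of its tree. Each non-root vertex has a \emph{parent}, which is its neighbor on the path to the root. Let $Y$ be the number of rooted forests, let $\mu$ be the uniform distribution on them, and let $X=(X_1,\dots,X_k)$ be the vector of tree sizes. We write
\begin{equation}\label{eq:p}
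p(s):=\mu(X=s)=\frac{|\F(s)|\,s_1\cdots s_k}{Y}.
\end{equation}
Every member of $\F(s)$ can be rooted in the same number of ways. Thus conditioning $\mu$ on $X=s$ and forgetting the roots gives the uniform distribution on $\F(s)$.

The next lemma uses a well-known version of Wilson's algorithm with killing; see~\cite{AG}.

\begin{lemma}\label{lem:roots}
We have $Y\le\tau(G)(CN\log N)^k$, and $\mu$ can be sampled exactly in expected time $(k\log N)^{O(k)}N$.
\end{lemma}

\begin{proof}
The Laplacian $\Delta_G$ has eigenvalues $\lambda_{ab}=4\sin^2\frac{\pi a}{2m}+4\sin^2\frac{\pi b}{2n}$ for $0\le a<m$ and $0\le b<n$. Below, $\lambda$ ranges over the nonzero eigenvalues. They satisfy $\prod\lambda=N\tau(G)$ and $\sum1/\lambda\le CN\log N$.

Join every vertex to a new sink by an edge of weight $q$. Spanning trees of the new graph correspond to forests of $G$ with one root per tree, and their total weight is $\det(qI+\Delta_G)=q\prod(q+\lambda)$. Taking the coefficient of $q^k$ gives
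\begin{equation}\label{eq:Y}
Y=k!\,\Bigl(\prod\lambda\Bigr)\,e_{k-1}(1/\lambda),
\end{equation}
where $e_{k-1}$ is the elementary symmetric polynomial. The bound on $Y$ follows from $e_{k-1}(1/\lambda)\le(\sum1/\lambda)^{k-1}/(k-1)!$.

Now take $q=1/\lceil N\log N\rceil$ and run Wilson's algorithm from the sink. By Fact~\ref{fact:wilson}, this takes at most $5(1/q+\sum1/\lambda)=O(N\log N)$ steps in expectation. The probability of getting exactly $k$ roots is
\[
\frac{e_{k-1}(q/\lambda)}{\prod(1+q/\lambda)}\ \ge\ c\prod_{a=1}^{k-1}\frac{q}{\lambda_{a0}}\ \ge\ (Ck^2\log N)^{-k}.
\]
We repeat until this happens and then label the trees at random.
\end{proof}

\subsection{Boxes and skeletons}

Let $C_0$ be a sufficiently large constant, and let $L$ be an integer with
\begin{equation}\label{eq:L}
L\ge C_0k^2\log N\qquad\text{and}\qquad n\ge L^{300}.
\end{equation}
We choose $C_1$ large enough that $L=\lceil C_0k^2\log N\rceil$ satisfies~\eqref{eq:L}. The constants $c,C$ never depend on $C_0$, so a constant factor can always be absorbed into a power of $L$. Set
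\[
M=L^{130},\qquad t_0=\lceil\log_2L^7\rceil,\qquad T=\lfloor\log_2(n/L^{134})\rfloor .
\]
Note that $t_0\le T$, that $kT\le L$, and that $n\le4^T\le N$.

\begin{definition}
Let $\ell=2^t$. A \emph{box of level $t$} is a set of lattice points $B=z+[0,8\ell)^2$ with $z\in\ell\Z^2$. Its \emph{core} is $z+[3\ell,5\ell)^2$, and its \emph{class} is $z$ modulo $8\ell$. Writing $\rho(v)$ for the distance from $v$ to the core, we have $B=\{\rho\le3\ell\}$. The \emph{ring} of $B$ is $\{0<\rho<3\ell\}$.
\end{definition}

Each level has $64$ classes, and distinct boxes in one class are disjoint. Every edge of $\Z^2$ lies in the core of some box of each level.

\begin{definition}\label{def:skeleton}
A \emph{skeleton} is the outcome of the following procedure.
\begin{enumerate}
\item Draw a rooted forest from $\mu$ and keep only its labeled roots.
\item Light each box of level $T+1$ contained in $V$ independently with probability $1/2$. A lit box that meets no other lit box is a \emph{tile}. Each tile independently picks a uniform level in $\{t_0,\dots,T\}$ and a uniform class. It selects the boxes of that level and class that lie inside it and contain no root. The selected boxes form the \emph{layout}.
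\item Starting with the set of roots, run Wilson's algorithm from all vertices that lie in no ring of the layout, in a fixed order. Let $W$ be the vertex set of the resulting partial forest. The \emph{hole} of a box $B$ of the layout is $B\setminus W$.
\item For each level and each pair of colors, list in a fixed order the boxes of that level in the layout whose cores contain both colors. Declare the first $M$ of them \emph{active}, or all of them if there are fewer than $M$.
\item Continue Wilson's algorithm until the holes of all inactive boxes are filled.
\end{enumerate}
The skeleton records the roots, the layout, and the partial forest. These determine $W$ and the active boxes.
\end{definition}

The boxes of the layout are disjoint, and the outermost layer of each lies in $W$. Hence no edge joins two different holes. By Fact~\ref{fact:wilson}, given the outcome of Steps 1--3, the holes are filled independently and each filling is uniform. Filling all holes produces a rooted forest with law $\mu$. Since this is true for every outcome of the random choices in Step 2, the final rooted forest is independent of those choices.

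Each level has at most $Mk^2$ active boxes. Therefore
\begin{equation}\label{eq:volume}
\text{the active holes of level at most $t$ contain at most $L^{132}4^t$ vertices in total.}
\end{equation}
For $t=T$ this bound is less than $N/(4k)$.

\section{Fluctuations of the district sizes}\label{sec:fluct}

For a box $B$ of the layout, let $X_B\in\Z^k$ count the vertices of each color in a uniform filling of its hole. For $\theta\in[-\pi,\pi]^{k-1}\times\{0\}$, let $\varphi_B(\theta)=\E\,e^{\mathrm{i}\theta\cdot X_B}$ and $\|\theta\|=\max_i|\theta_i|$. The expectation is over the filling alone.

\begin{definition}\label{def:good}
A skeleton is \emph{good} if, for all $t_0\le t\le T$ and all $\theta$ with $\|\theta\|\ge4^{-t}$,
\[
\prod_{B\text{ active, of level at most }t}|\varphi_B(\theta)|\le e^{-L}.
\]
\end{definition}

This section proves that skeletons are almost always good, unless some district is small.

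\begin{theorem}\label{thm:good}
Draw a skeleton and fill its holes. The probability that the skeleton is not good and every $X_i$ is at least $N/(4k)$ is at most $e^{-L}$.
\end{theorem}

We first record the two consequences of goodness that we will need.

\begin{lemma}\label{lem:local}
Fix a good skeleton.
\begin{enumerate}
\item[(a)] Let $t_0\le t\le T$, and fix the fillings of all holes of level greater than $t$. Then $X$ takes each value with probability at most $2\cdot4^{-t(k-1)}$.
\item[(b)] For each target $s$, we have $X\equiv s\pmod n$ with probability at least $\frac12n^{-(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $k-1$ coordinates of $X$ determine the last, so we use Fourier inversion in $k-1$ dimensions. In (a), the frequencies with $\|\theta\|<4^{-t}$ contribute at most $4^{-t(k-1)}$. The others contribute at most $e^{-L}\le N^{-k}\le 4^{-t(k-1)}$. In (b) we invert on $(\Z/n\Z)^{k-1}$. Every nonzero frequency has $\|\theta\|\ge2\pi/n\ge4^{-T}$, so the probability is at least $n^{-(k-1)}-e^{-L}$.
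\end{proof}

\subsection{Finding an undecided ball}

We control the branches of the forest by combining Wilson's algorithm with the Beurling estimate, a method that goes back to~\cite{ABNW,Schramm}. Let $W_0$ be the set of roots, and let $W_a$ be the vertex set after the $a$th walk in Step 3. Then $\gamma_a=W_a\setminus W_{a-1}$ is a path of one color that starts outside every ring.

Call $y$ a \emph{$d$-approach} of the $a$th walk if the walk visits $y$, the distance from $y$ to $W_{a-1}$ is at most $d$, and the ball of radius $\kappa d$ about $y$ lies in a box of the layout. Let $\mathcal E$ be the event that, for every $a$ and every $d\in[n]$, the $d$-approaches of the $a$th walk can be covered by $L$ balls of radius $\kappa d$.

\begin{lemma}\label{lem:approach}
The event $\mathcal E$ fails with probability at most $\frac12e^{-L}$.
\end{lemma}

\begin{proof}
Fix $a$ and $d$, and condition on everything before the $a$th walk. Mark the first $d$-approach of this walk. After each mark, mark the next $d$-approach at distance more than $\kappa d$ from it. The balls of radius $\kappa d$ about the marks cover all $d$-approaches.

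Suppose the walk has just reached a mark $y$. Some vertex of $W_{a-1}$ is within distance $d$ of $y$. Its path to its root lies in $W_{a-1}$ and leaves the ball of radius $\kappa d$ about $y$, because boxes of the layout contain no roots. By Fact~\ref{fact:beurling}, with probability at least $3/4$ the walk ends before making another mark. So there are more than $L$ marks with probability at most $4^{-L}$. A union bound over $a$ and $d$ gives $Nn4^{-L}\le\frac12e^{-L}$.
\end{proof}

For $S\subseteq[k]$, call a box of the layout \emph{$S$-mixed} if its core contains a color in $S$ and a color outside $S$. Let $h_S(v)$ be the probability that a random walk from $v$ first hits $W$ at a vertex whose color is in $S$. This function is harmonic outside $W$. By Fact~\ref{fact:wilson}, it is also the probability that $v$ receives a color in $S$, given the outcome of Steps 1--3.

\begin{lemma}\label{lem:ball}
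Suppose that $\mathcal E$ holds and that $B$ is an $S$-mixed box of level $t$. Let $\ell=2^t$ and $r=\lfloor\ell/L^6\rfloor$. Then there is a vertex $x$ such that the ball of radius $r$ about $x$ lies in the hole of $B$ and $1/8\le h_S(x)\le7/8$.
\end{lemma}

\begin{proof}
Recall that $\ell\ge L^7$, so $r\ge L$. We first show that few paths go far into the ring. Call $\gamma_a$ \emph{deep} if it meets $\{\ell\le\rho\le2\ell\}$, and put $d=\lfloor\ell/L^2\rfloor$. A deep path starts outside the ring. Along it, $\rho$ therefore takes every integer value in $[\ell/2,\ell]$ or every integer value in $[2\ell,5\ell/2]$. The ball of radius $\kappa d$ about a vertex with such a value lies in $B$. By $\mathcal E$, the $d$-approaches of the $a$th walk account for at most $L(2\kappa d+1)<\ell/2$ values of $\rho$. So $\gamma_a$ has a vertex $y_a\in B$ at distance more than $d$ from $W_{a-1}$. The vertices $y_a$ are pairwise more than $d$ apart. Hence there are at most $(8\ell/d+1)^2\le CL^4$ deep paths.

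Next we find a cycle around the core along which different colors stay apart. Call a vertex $z$ with $5\ell/4\le\rho(z)\le7\ell/4$ \emph{crowded} if $W$ has two vertices of different colors within distance $\kappa r$ of $z$. These two vertices lie on different deep paths, and the one added later is a $2\kappa r$-approach of its walk. By $\mathcal E$, the crowded vertices are covered by $CL^5$ balls of radius $3\kappa^2r$. These balls account for at most $CL^5(6\kappa^2r+1)<\ell/2$ values of $\rho$. So there is an integer $j\in[5\ell/4,7\ell/4]$ for which the cycle $\{\rho=j\}$ has no crowded vertex.

The core lies in $W$, and the path from any core vertex to its root crosses this cycle. Since $B$ is $S$-mixed, $h_S$ takes both values $0$ and $1$ on the cycle. Choose adjacent vertices $z,z'$ on it with $h_S(z)\ge1/2>h_S(z')$.

Suppose that both are within distance $r$ of $W$. As neither is crowded and $r+1\le\kappa r$, all vertices of $W$ within distance $\kappa r$ of $z$ or of $z'$ have the same color. By Fact~\ref{fact:beurling}, a walk from either vertex first hits $W$ in this color with probability at least $3/4$. Then $h_S(z)$ and $h_S(z')$ are both at least $3/4$ or both at most $1/4$, a contradiction.

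So one of the two vertices, call it $x$, is at distance more than $r$ from $W$. The ball of radius $r$ about $x$ lies in $B$, hence in the hole. Finally, $h_S(x)$ is the average of $h_S$ over four neighbors, one of which is the other of $z,z'$. This gives $1/8\le h_S(x)\le7/8$.
\end{proof}

\subsection{Large and small fluctuations in one box}

In this subsection we fix an outcome of Steps 1--3 for which $\mathcal E$ holds, and an $S$-mixed box $B$. We take $\ell$, $r$, and $x$ from Lemma~\ref{lem:ball}. All probabilities refer to the filling of the hole of $B$.

\begin{lemma}\label{lem:variance}
If $|\theta_i-\theta_j|\ge g$ for all $i\in S$ and $j\notin S$, then $\Var(\theta\cdot X_B)\ge c\,g^2\ell^4L^{-24}$.
\end{lemma}

\begin{proof}
For $S'\subseteq[k]$, let $\chi_{S'}(v)$ be the indicator that the color of $v$ is in $S'$. Take two vertices $u,v$ of the hole, possibly equal. Run Wilson's algorithm from $u$ first, and let $\gamma$ be the branch that it adds. Let $\xi$ be the first vertex of $W\cup\gamma$ hit by an independent walk from $v$. The color of $v$ is that of $\xi$, and $h_{S'}(v)=\E[h_{S'}(\xi)\mid\gamma]$ by the Markov property. Therefore
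\begin{equation}\label{eq:monotone}
\E[\chi_{S'}(v)\mid\gamma]-h_{S'}(v)=\E\bigl[(\chi_{S'}(u)-h_{S'}(\xi))\,\mathbf 1_{\xi\notin W}\bigm|\gamma\bigr].
\end{equation}

If $S'=\{j\}$ and $u$ has color $i\ne j$, the right side is at most $0$. So the events that $u$ has color $i$ and that $v$ has color $j$ are nonpositively correlated. Summing over $u$ and $v$ shows that $a_{ij}:=-\Cov(X_{B,i},X_{B,j})\ge0$. The coordinates of $X_B$ have a constant sum, so the rows of its covariance matrix sum to zero. It follows that
\[
\Var(\theta\cdot X_B)=\sum_{i<j}a_{ij}(\theta_i-\theta_j)^2\ \ge\ g^2\!\!\sum_{i\in S,\,j\notin S}\!\!a_{ij}=g^2\sum_{u,v}\Cov(\chi_S(u),\chi_S(v)).
\]

Now take $S'=S$ in~\eqref{eq:monotone}. The right side is nonnegative when $\chi_S(u)=1$, so every covariance in the last sum is nonnegative. Let $d=\lfloor r/(4\kappa)\rfloor$, and suppose that $u$ and $v$ are within distance $d/2$ of $x$. The branch $\gamma$ starts within distance $d$ of $v$ and ends at distance more than $r$ from $x$. By Fact~\ref{fact:beurling}, $\xi$ is within distance $r/2$ of $x$ with probability at least $3/4$, whatever $\gamma$ is. On that ball both $h_S$ and $1-h_S$ are at least $c$, by Fact~\ref{fact:harnack}. Multiplying~\eqref{eq:monotone} by $\chi_S(u)$ and taking expectations gives $\Cov(\chi_S(u),\chi_S(v))\ge c$. There are at least $d^4\ge c\,\ell^4L^{-24}$ such pairs $(u,v)$.
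\end{proof}

A large variance does not exclude arithmetic obstructions, such as the size of a district always being even. To exclude them we look for a leaf on a district boundary. The exchange argument below adapts one of Akitaya et al.~\cite[Section 4.1]{BUD}, who turn a vertex on a district boundary into a leaf with a bounded number of up-down steps.

\begin{lemma}\label{lem:leaf}
If $\theta_i-\theta_j$ is at distance at least $g$ from $2\pi\Z$ for all $i\in S$ and $j\notin S$, then $|\varphi_B(\theta)|\le1-c\,g^2|B|^{-7}$.
\end{lemma}

\begin{proof}
Call a vertex of the hole a \emph{frontier} vertex if its color is in $S$ and some neighbor has a color outside $S$. Since $h_S(x)<1$, there is a path in $G$ from $x$, through the hole, to a vertex of $W$ colored outside $S$. With probability at least $1/8$ the color of $x$ is in $S$, and then this path contains a frontier vertex.

Consider a filling that has a frontier vertex. Choose one, $v$, whose set $A$ of proper descendants contains no frontier vertex. Since $W$ is closed under taking parents, $A$ lies in the hole. Suppose $A\neq\emptyset$. As $G-v$ is connected, there is an edge $yz$ with $y\in A$ and $z\notin A\cup\{v\}$. The color of $z$ is in $S$, because $y$ is not a frontier vertex. Add the edge $yz$, and delete the edge from $v$ to the child whose subtree contains $y$. The result is another filling, with the same set of vertices colored in $S$. In it, $v$ has one child fewer and no new descendants. After at most three such exchanges, $v$ is a frontier vertex with no children.

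The exchanges alter at most six edges, all within $B$. So at most $(2|B|)^6$ fillings lead to the same result. Consequently there is a fixed vertex $v$ for which the following event has probability at least $c|B|^{-7}$: the vertex $v$ has no children, and it has neighbors colored both inside and outside $S$.

This event is determined by the parents of the vertices other than $v$. Condition on these parents, and suppose that the event holds. Then all colors except that of $v$ are fixed, and the parent of $v$ is uniform among its four neighbors. Hence the conditional expectation of $e^{\mathrm{i}\theta\cdot X_B}$ has modulus at most $\frac12+\frac12\cos(g/2)\le1-cg^2$. Averaging over the conditioning proves the lemma.
\end{proof}

\subsection{Combining the boxes}

\begin{lemma}\label{lem:layout}
Condition on a final rooted forest in which every tree has at least $N/(4k)$ vertices. With probability at least $1-\frac12e^{-L}$, for every nonempty proper $S\subset[k]$ and every $t_0\le t\le T$, there are at least $M$ active $S$-mixed boxes of level $t$.
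\end{lemma}

\begin{proof}
Fix $S$ and $t$. It suffices to find $M$ boxes of level $t$ in the layout that are $S$-mixed. Indeed, Step 4 either activates $M$ boxes for some pair $i\in S$, $j\notin S$, or it activates all $S$-mixed boxes of this level.

Let $D=2^{T+4}$ be the side length of a tile. Obtain $V'$ from $V$ by deleting the outer $D$ rows and columns on each side. This deletes at most $4Dm\le N/(8k)$ vertices. So the vertices of $V'$ colored in $S$, and those colored outside $S$, form two sets of size at least $N/(8k)$. Call an edge between these sets a \emph{cut edge}. If both sets contain a full row of $V'$, then every column of $V'$ contains a cut edge. Otherwise, one of the sets contains no full row, and each of the at least $n/(8k)$ rows that it meets contains a cut edge. In either case we can choose at least $n/(80kD)$ cut edges at mutual distance at least $10D$. Discard those within distance $D$ of a root. At most $k$ are discarded, so at least $cL^{134}/k$ remain.

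For each remaining edge $e$, choose a box $Q_e$ of level $T+1$ and a box $B_e$ of level $t$ whose cores contain $e$. Then $B_e\subseteq Q_e\subseteq V$, and $B_e$ contains no root. With probability at least $c/T$, the box $Q_e$ is a tile and picks the level and class of $B_e$. In that case $B_e$ is an $S$-mixed box of the layout. This event depends only on the choices made for boxes within distance $2D$ of $e$, so these events are independent for different $e$. Our conditioning does not affect them, since the choices in Step 2 are independent of the final forest.

The expected number of successes is at least $cL^{134}/(kT)\ge2M$. By the Chernoff bound, there are fewer than $M$ with probability at most $e^{-M/4}$. A union bound over the at most $2^kT$ pairs $(S,t)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By Lemmas~\ref{lem:approach} and~\ref{lem:layout}, it suffices to show that the skeleton is good when $\mathcal E$ and the conclusion of Lemma~\ref{lem:layout} both hold.

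Take $t$ and $\theta$ as in Definition~\ref{def:good}, and let $g=\|\theta\|/k$. Join two colors $i,j$ if $\theta_i-\theta_j$ is at distance less than $g$ from $2\pi\Z$, and let $S$ be the connected component of color $k$. Since $\theta_k=0$, a color with $|\theta_i|=\|\theta\|$ is not in $S$. So $S$ is a nonempty proper subset of $[k]$, and it satisfies the hypotheses of Lemmas~\ref{lem:variance} and~\ref{lem:leaf}. We consider two cases.

\begin{itemize}
\item \textbf{Case 1: $64\cdot4^{t_0}\|\theta\|\le1$.} Let $t'$ be the largest integer with $64\cdot4^{t'}\|\theta\|\le1$. Then $t_0\le t'\le t$ and $4^{t'}\|\theta\|>1/256$. Let $B$ be an $S$-mixed box of level $t'$, and let $X_B'$ be an independent copy of $X_B$. We have $|\theta\cdot(X_B-X_B')|\le2\|\theta\||B|\le2$. Since $\cos y\le1-y^2/3$ for $|y|\le2$, Lemma~\ref{lem:variance} gives
\[
|\varphi_B(\theta)|^2=\E\cos\bigl(\theta\cdot(X_B-X'_B)\bigr)\le1-\tfrac23\Var(\theta\cdot X_B)\le1-ck^{-2}L^{-24}.
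\]
\item \textbf{Case 2: $64\cdot4^{t_0}\|\theta\|>1$.} Let $B$ be an $S$-mixed box of level $t_0$. Then $g\ge1/(k|B|)$ and $|B|\le256L^{14}$. Lemma~\ref{lem:leaf} gives $|\varphi_B(\theta)|\le1-ck^{-2}L^{-126}$.
\end{itemize}
In both cases, at least $M$ factors of the product in Definition~\ref{def:good} are at most $1-L^{-128}$. The product is therefore at most $e^{-L^2}$.
\end{proof}

\section{The probability of exact balance}\label{sec:lower}

The goal of this section is the following bound.

\begin{theorem}\label{thm:lower}
For every target $s$, we have $p(s)\ge2^{-Ck^2}(\log N)^{-k}N^{-(k-1)}$.
\end{theorem}

As in~\cite{CPT}, we start from loop-erased walks in disjoint vertical strips of the dual graph. Theorem~\ref{thm:good}, used here with $L=\lceil C_0k^2\log N\rceil$, then lets us correct the sizes at a cost of only $N^{-1}$ per constraint.

\subsection{Striped partitions}

Let $c_i=(s_1+\dots+s_i)/n$ for $0\le i\le k$, and let $w=\lfloor m/(100k)\rfloor$. Then $c_i-c_{i-1}\ge m/(2k)\ge50w$.

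\begin{definition}
Let $b\le5w$. A partition $\mP=(V_1,\dots,V_k)$ of $G$ into connected parts is \emph{$b$-striped} if each $V_i$ lies in the columns with index in $[c_{i-1}-b,\,c_i+b]$. Its \emph{weight} is $\wt(\mP)=\prod_i\tau(G[V_i])/\tau(G)$. A forest is $b$-striped if its partition is.
\end{definition}

In a $b$-striped partition, all columns strictly between $c_{i-1}+b$ and $c_i-b$ belong entirely to $V_i$. In particular, $|V_i|\ge N/(4k)$. The probability of $\mP$ under $\mu$ is
\begin{equation}\label{eq:muP}
\mu(\mP)=\wt(\mP)\,\tau(G)\,|V_1|\cdots|V_k|/Y.
\end{equation}

We express weights through the random walk loop measure; see~\cite[Chapter 9]{LL}. Let $\Phi$ be the set of unit square faces of $G$, viewed as an $(m-1)\times(n-1)$ grid. A \emph{loop} is a closed nearest-neighbor walk on faces, of some length $j\ge1$, with a specified starting face. We give it mass $\nu=4^{-j}/j$. For $\Phi'\subseteq\Phi$, let $\Delta[\Phi']$ be $4I$ minus the adjacency matrix of $\Phi'$. Expanding the logarithm of the determinant in traces gives
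\begin{equation}\label{eq:loop}
\det\Delta[\Phi']=4^{|\Phi'|}\exp\bigl(-\nu(\text{loops in }\Phi')\bigr).
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\mP$ be $5w$-striped, and let $\Gamma$ be the set of faces whose four corners are not all in one part. Then
\[
\wt(\mP)=4^{-|\Gamma|}\exp\bigl(\nu(\text{loops in $\Phi$ that meet }\Gamma)\bigr).
\]
\end{lemma}

\begin{proof}
Every part is connected and reaches the boundary of the grid. So no vertex outside $V_i$ lies in a bounded face of $G[V_i]$, and the bounded faces of $G[V_i]$ are the unit squares with all corners in $V_i$. Squares of this kind from different parts are never adjacent. By planar duality and the matrix-tree theorem, $\prod_i\tau(G[V_i])=\det\Delta[\Phi\setminus\Gamma]$ and $\tau(G)=\det\Delta[\Phi]$. Now apply~\eqref{eq:loop}.
\end{proof}

\begin{lemma}\label{lem:stripes}
A forest drawn from $\mu$ is $w$-striped with probability at least $2^{-Ck^2}(\log N)^{-k}$.
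\end{lemma}

\begin{proof}
For $1\le i<k$, let $\Phi_i$ be a block of $w-1$ consecutive columns of faces whose corners lie in columns within $w$ of $c_i$. Let $\gamma$ be a self-avoiding path of faces in $\Phi_i$ from the bottom row to the top row. Run a simple random walk from the first face of $\gamma$ until it leaves $\Phi_i$. Let $P_i(\gamma)$ be the probability that its loop erasure is $\gamma$ followed by an upward step. Apply Fact~\ref{fact:wilson} to $\Phi_i$ with its exterior contracted to one vertex. Together with~\eqref{eq:loop}, this gives
\[
P_i(\gamma)=\frac{\det\Delta[\Phi_i\setminus\gamma]}{\det\Delta[\Phi_i]}=4^{-|\gamma|}\exp\bigl(\nu(\text{loops in $\Phi_i$ that meet }\gamma)\bigr).
\]

Choose one such path $\gamma^{(i)}$ in each block, and extend it downward at its start and upward at its end. We get $k-1$ cycles of the dual graph that share only the outer face. They cut $G$ into a $w$-striped partition $\mP$ with $\Gamma=\bigcup_i\gamma^{(i)}$, and different choices give different partitions. The blocks are disjoint, so Lemma~\ref{lem:weight} gives $\wt(\mP)\ge\prod_iP_i(\gamma^{(i)})$.

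Give $\Phi_i$ coordinates $(a,b)\in[w-1]\times[n-1]$, and let $H(a,b)$ be the probability that the walk from $(a,b)$ exits through the top. Then $\sum_\gamma P_i(\gamma)=\sum_aH(a,1)$. Define $\zeta>0$ by $\cosh\zeta=2-\cos(\pi/w)$, so that $c/w\le\zeta\le C/w$. The function $\sin(\pi a/w)\sinh(\zeta b)/\sinh(\zeta n)$ is harmonic. It vanishes on three sides of the block and is at most $1$ on the top, so it is at most $H$. Hence
\[
\sum_\gamma P_i(\gamma)\ge c\,w\zeta\,e^{-\zeta n}\ge2^{-Ck}.
\]
The $w$-striped partitions therefore have total weight at least $2^{-Ck^2}$. The lemma follows from~\eqref{eq:muP}, the bound $|V_i|\ge N/(4k)$, and Lemma~\ref{lem:roots}.
\end{proof}

\subsection{Correcting the sizes}

\begin{lemma}\label{lem:slide}
There is a map $\mP\mapsto\mP'$ from $2w$-striped partitions whose sizes are congruent to $s$ modulo $n$ to $5w$-striped partitions whose sizes equal $s$. It is at most $m^{k-1}$-to-one, and it satisfies $\mu(\mP')\ge2^{-Ck^2}\mu(\mP)$.
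\end{lemma}

\begin{proof}
For $1\le i<k$, let $a_i=(|V_1|+\dots+|V_i|)/n-c_i$. This is an integer with $|a_i|\le2w+1\le3w$. The columns within $2w$ of $c_i$ contain only the colors $i$ and $i+1$. Move the pattern in these columns $a_i$ columns to the left, padding with color $i$ on its left and color $i+1$ on its right. This amounts to lengthening or shortening runs of one-colored columns, none of which disappears. So the parts stay connected. The new partition $\mP'$ is $5w$-striped and has sizes $s$. We can recover $\mP$ from $\mP'$ and the numbers $a_i$, which bounds the multiplicity.

The set $\Gamma$ of Lemma~\ref{lem:weight} consists of $k-1$ pieces, one near each $c_i$, and the map translates each piece horizontally. Call a loop \emph{narrow} if its horizontal displacement from its starting face is always less than $w$, and \emph{wide} otherwise. Both before and after the move, a narrow loop that meets one piece is too far away to meet another piece or to reach the left or right side of $\Phi$. So the mass of narrow loops meeting $\Gamma$ does not change.

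By the reflection principle, a simple random walk of length $2j$ from the origin of $\Z^2$ is a wide loop with probability at most twice the probability that it ends at $(2w,0)$. The latter probability is $\bigl(4^{-j}\binom{2j}{j+w}\bigr)^2\le j^{-1}e^{-w^2/j}$. The total mass of wide loops in $\Phi$ is therefore at most
\[
N\sum_{j\ge1}j^{-2}e^{-w^2/j}\le\frac{CN}{w^2}\le Ck^2 .
\]
By Lemma~\ref{lem:weight}, $\wt(\mP')\ge2^{-Ck^2}\wt(\mP)$. The product of the sizes in~\eqref{eq:muP} drops by a factor of at most $(2k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A vertex of a hole can receive color $i$ only if its box contains a vertex of $W$ of color $i$. Every box has side length less than $w$. So if one way of completing a skeleton is $w$-striped, then every way is $2w$-striped.

By Lemma~\ref{lem:stripes} and Theorem~\ref{thm:good}, the skeleton is good and has a $w$-striped completion with probability at least $2^{-Ck^2}(\log N)^{-k}-e^{-L}$. The second term is at most half of the first. Lemma~\ref{lem:local}(b) now gives
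\[
\mu\bigl(\text{the forest is $2w$-striped and }X\equiv s\ (\mathrm{mod}\ n)\bigr)\ge2^{-Ck^2}(\log N)^{-k}n^{-(k-1)}.
\]
By Lemma~\ref{lem:slide}, $p(s)$ is at least $2^{-Ck^2}m^{-(k-1)}$ times this probability.
\end{proof}

\section{The walk as a sampling algorithm}\label{sec:walk}

In this section we set $L=\lceil C_0k^2\log(N/\delta)\rceil$. We assume $n\ge L^{300}$ until the proof of Theorem~\ref{thm:main}, where the other case is handled directly. For any given constant $C$, taking $C_0$ large enough ensures that
\begin{equation}\label{eq:negligible}
e^{-L}\le\delta\,2^{-Ck^2}(LN)^{-Ck}.
\end{equation}

\subsection{Defining the walk}

We draw a skeleton and then fill its active holes one level at a time, from level $T$ down to level $t_0$. For $t_0-1\le t\le T$, a \emph{state at stage $t$} is a skeleton together with fillings of its active holes of level greater than $t$. There is also an empty state $\varnothing$, at stage $T+1$. States at stage $t_0-1$ are \emph{complete}. The states form a tree with root $\varnothing$, in which the children of a state are its possible extensions to the next stage.

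A state is \emph{feasible} if, for each $i$, it has at most $s_i$ vertices of color $i$. Ancestors of a feasible state are feasible. A complete state is feasible exactly when $X=s$.

\begin{definition}\label{def:walk}
Let $\beta=4^{k-1}$. The \emph{backtracking Wilson walk} is the Markov chain on feasible states that moves from a state $\sigma$ as follows.
\begin{enumerate}
\item With probability $1/4$, if $\sigma$ is not complete, generate the next stage with fresh randomness. Move to the resulting state if it is feasible.
\item With probability $1/(4\beta)$, if $\sigma\ne\varnothing$, move to the parent of $\sigma$.
\item In all other cases, stay at $\sigma$.
\end{enumerate}
\end{definition}

By Fact~\ref{fact:wilson} and Lemma~\ref{lem:roots}, a step takes expected time $L^{O(k)}N$ from any state.

\subsection{Mixing time}

For the analysis we use an \emph{ideal walk}, which also refuses every skeleton that is not good. The algorithm itself never tests goodness.

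\begin{lemma}\label{lem:couple}
Started from $\varnothing$, the two walks can be coupled so that they agree for $J$ steps with probability at least $1-Je^{-L}$.
\end{lemma}

\begin{proof}
In a feasible skeleton, the amounts by which the colors fall short of $s$ are nonnegative and sum to the number of uncolored vertices. By~\eqref{eq:volume}, this number is at most $N/(4k)$, so every color already has at least $N/(4k)$ vertices. By Theorem~\ref{thm:good}, a proposed skeleton is feasible but not good with probability at most $e^{-L}$.
\end{proof}

Let $\Omega$ consist of $\varnothing$ and the feasible states whose skeletons are good. For a state $\sigma$ at stage $t$, let $\Pr(\sigma)$ be the probability that the staged procedure produces $\sigma$ when nothing is refused, and put
\[
f(\sigma)=\beta^{\,T+1-t}\Pr(\sigma).
\]
Thus $f(\varnothing)=1$. If $\sigma'\in\Omega$ is a child of $\sigma$, then
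\[
f(\sigma)\cdot\frac14\cdot\frac{\Pr(\sigma')}{\Pr(\sigma)}=f(\sigma')\cdot\frac1{4\beta}.
\]
So the ideal walk is reversible, with stationary distribution $\psi=f/f(\Omega)$. Here $f$ of a set denotes the sum over that set.

\begin{lemma}\label{lem:subtree}
There is $K=L^{O(k)}$ such that, for every $\sigma\in\Omega$, the descendants of $\sigma$ in $\Omega$, including $\sigma$ itself, have total $f$-weight at most $Kf(\sigma)$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\sigma$ is complete. Suppose that $\sigma$ is at stage $t$ with $t_0\le t\le T$, and let $t_0-1\le t'\le t$. Continue the staged procedure from $\sigma$ to the end, refusing nothing. If the state at stage $t'$ is feasible, then~\eqref{eq:volume} shows that the final sizes satisfy $|X_i-s_i|\le L^{132}4^{t'}$ for all $i$. By Lemma~\ref{lem:local}(a), this has probability at most
\[
\bigl(3L^{132}4^{t'}\bigr)^{k-1}\cdot2\cdot4^{-t(k-1)}=2(3L^{132})^{k-1}\beta^{\,t'-t}.
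\]
The feasible descendants at stage $t'$ therefore have total weight at most $2(3L^{132})^{k-1}f(\sigma)$. Summing over the at most $L$ values of $t'$ proves the bound for $\sigma\neq\varnothing$. The children of $\varnothing$ have total weight at most $\beta$, so the bound extends to $\varnothing$ after multiplying $K$ by $2\beta$.
\end{proof}

\begin{lemma}\label{lem:mix}
After $J$ steps from $\varnothing$, the law of the ideal walk is within total variation distance $\sqrt K\exp\bigl(-J/(32\beta^2K^2)\bigr)$ of $\psi$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Omega\setminus\{\varnothing\}$, and let $A'$ be the set of states in $A$ whose parents are not in $A$. Every state in $A$ is a descendant of a state in $A'$, so $\psi(A)\le K\psi(A')$. The stationary flow out of $A$ is thus at least $\psi(A')/(4\beta)\ge\psi(A)/(4\beta K)$. If instead $\varnothing\in A$ and $\psi(A)\le1/2$, we apply this bound to the complement of $A$ and use reversibility. Lemma~\ref{lem:subtree} also gives $\psi(\varnothing)\ge1/K$. The result now follows from Fact~\ref{fact:cond} with $g=1/(4\beta K)$.
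\end{proof}

\subsection{Runtime analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $n\ge L^{300}$. Let $\Omega_*$ be the set of complete states in $\Omega$. Let $p_*$ be the probability that the staged procedure produces a good skeleton and ends with $X=s$. By Theorem~\ref{thm:good}, Theorem~\ref{thm:lower}, and~\eqref{eq:negligible},
\begin{equation}\label{eq:pstar}
(1-\delta/2)\,p(s)\le p(s)-e^{-L}\le p_*\le p(s).
\end{equation}
The definition of $f$ gives
\begin{equation}\label{eq:ratio}
\psi(\Omega_*)/\psi(\varnothing)=\beta^{\,T-t_0+2}\,p_*.
\end{equation}
Our choice of levels ensures that $\beta^{\,T-t_0}\ge(N/L^{283})^{k-1}$. This cancels the factor $N^{-(k-1)}$ in Theorem~\ref{thm:lower}. Since $\psi(\varnothing)\ge1/K$, both $\psi(\Omega_*)$ and $\psi(\varnothing)$ are at least
\[
\eta:=2^{-Ck^2}L^{-Ck}
\]
for a suitable constant $C$.

A \emph{round} consists of $J$ steps of the backtracking Wilson walk from $\varnothing$. We choose $J=L^{O(k)}$ so that the bound in Lemma~\ref{lem:mix} is at most $\delta\eta/20$. By~\eqref{eq:negligible}, we also have $Je^{-L}\le\delta\eta/20$. By Lemma~\ref{lem:couple}, the last state of a round then has law within $\delta\eta/10$ of $\psi$.

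For (a), run independent rounds until one ends at a complete state, and output the forest of that state. The output always lies in $\F(s)$. The law of the final state is within $\delta/5$ of $\psi$ conditioned on $\Omega_*$. This conditional law is that of the staged procedure given a good skeleton and $X=s$. By~\eqref{eq:pstar}, it is within $\delta/2$ of the law given $X=s$ alone, under which the forest is uniform on $\F(s)$. So the total error is less than $\delta$. The expected number of rounds is at most $2/\eta$, and a round takes expected time $L^{O(k)}N$. By Wald's identity, the expected running time is $2^{O(k^2)}L^{O(k)}N$, as claimed.

For (b), run $O(\eta^{-1}\delta^{-2})$ rounds and count how many end in $\Omega_*$ and how many end at $\varnothing$. By Chebyshev's inequality, with probability at least $3/4$ this estimates both $\psi(\Omega_*)$ and $\psi(\varnothing)$ to within a factor $1\pm O(\delta)$. By~\eqref{eq:pstar} and~\eqref{eq:ratio}, we get $p(s)$ to the same accuracy. Formula~\eqref{eq:Y} gives $Y$ from the eigenvalues in $O(kN)$ additions, multiplications, and divisions of positive numbers, so floating point arithmetic with $O(\log(N/\delta))$ bits is accurate enough. We recover $|\F(s)|$ from~\eqref{eq:p}, and we rescale $\delta$ by a constant.

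Finally, suppose that $n<L^{300}$, which happens only when $\delta$ is very small. Theorem~\ref{thm:lower} does not involve $\delta$, and it now gives $p(s)\ge2^{-O(k^2)}L^{-O(k)}$. For (a), we draw from $\mu$ by Lemma~\ref{lem:roots} until $X=s$. For (b), we estimate $p(s)$ directly from such draws. Both fit within the stated time bounds.
\end{proof}

\subsection{Allowing a population tolerance}

Applications often allow the districts to differ somewhat in size. The same walk handles this once the target is made part of the state.

\begin{corollary}
Let $b$ be an integer with $1\le b\le N/(2k)$. Theorem~\ref{thm:main}(a) remains true with $\F(s)$ replaced by the set of all spanning forests with $k$ labeled trees, each of size within $b$ of $N/k$.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the set of allowed size vectors. Each of them is a target. We can draw $s\in\mathcal S$ with probability proportional to $1/\prod_is_i$ as follows. Pick $s_1,\dots,s_{k-1}$ uniformly among the integers within $b$ of $N/k$, and let $s_k=N-\sum_{i<k}s_i$. If $s\in\mathcal S$, accept it with probability $\prod_iN/(2ks_i)\ge3^{-k}$.

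To see that this is fast, fix an integer vector with sum $N$ whose entries are within $1$ of $N/k$. Changing each of its first $k-1$ entries by at most $\lfloor(b-1)/k\rfloor$, and adjusting the last, keeps it in $\mathcal S$. So a trial lands in $\mathcal S$ with probability at least $(3k)^{-k}$.

Now draw a fresh target with each proposed skeleton, and judge the feasibility of that skeleton and its descendants against this target. When $n<L^{300}$, draw a fresh target with each sample from $\mu$. All of our bounds are uniform in $s$, so they survive averaging over $s$. The factor $1/\prod_is_i$ cancels the number of ways to root a forest, so conditioning on $X=s$ gives every allowed forest the same probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABNW} M. Aizenman, A. Burchard, C. M. Newman, and D. B. Wilson. Scaling limits for minimal and random spanning trees in two dimensions. \emph{Random Structures \& Algorithms} 15, 1999.

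\bibitem{BUD} H. A. Akitaya, S. Cannon, G. Herschlag, G. Schoenbach, K. Tapp, and J. Tucker-Foltz. The Balanced Up-Down walk. arXiv:2602.11993, 2026.

\bibitem{ALOVV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, and T.-D. Vuong. Log-concave polynomials IV: approximate exchange, tight mixing times, and near-optimal sampling of forests. In \emph{STOC}, 2021.

\bibitem{AD} R. Arratia and S. DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. \emph{Combinatorics, Probability and Computing} 25, 2016.

\bibitem{AG} L. Avena and A. Gaudilli\`ere. Two applications of random spanning forests. \emph{Journal of Theoretical Probability} 31, 2018.

\bibitem{RevReCom} S. Cannon, M. Duchin, D. Randall, and P. Rule. Spanning tree methods for sampling graph partitions. arXiv:2210.01401, 2022.

\bibitem{CPPT} S. Cannon, T. Pankow, W. Pegden, and J. Tucker-Foltz. Sampling tree-weighted partitions without sampling trees. arXiv:2508.11130, 2025.

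\bibitem{CPT} S. Cannon, W. Pegden, and J. Tucker-Foltz. Sampling balanced forests of grids in polynomial time. In \emph{STOC}, 2024. arXiv:2310.15152.

\bibitem{CLLV} M. Charikar, P. Liu, T. Liu, and T.-D. Vuong. On the complexity of sampling redistricting plans. arXiv:2206.04883, 2022.

\bibitem{Bonsai} J. Clelland and K. Tapp. Bonsai: a class of effective methods for independent sampling of graph partitions. arXiv:2603.18347, 2026.

\bibitem{ReCom} D. DeFord, M. Duchin, and J. Solomon. Recombination: a family of Markov chains for redistricting. \emph{Harvard Data Science Review} 3, 2021.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{SMC} C. McCartan and K. Imai. Sequential Monte Carlo for sampling balanced and compact redistricting plans. \emph{Annals of Applied Statistics} 17, 2023.

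\bibitem{Schramm} O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel Journal of Mathematics} 118, 2000.

\bibitem{SJ} A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation} 82, 1989.

\bibitem{Wallisch} C. Wallisch, A. Benigni, C. Hartmann, and L. Kellerhals. Approximability of electrical distribution network reconfiguration for general graphs. arXiv:2607.07600, 2026.

\bibitem{Wilson} D. B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
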